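# The adiabatic law for oscillating mushroom billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gelfreich, Rom-Kedar and Turaev proposed an adiabatic theory for a billiard in which phase volume flows between a chaotic sea and an island. We prove their energy law, capture probability and formula for the mean gain, for cycles with one capture phase. The law survives small non-integrable perturbations of the table, uniformly in the adiabatic parameter. We deduce exponential Fermi acceleration at the predicted rate under arbitrarily weak noise. The main idea is Neishtadt's computation of capture probabilities by time reversal.

## 1. The problem and previous results

A particle bounces in a slowly deforming planar table. If the frozen billiards are ergodic, adiabatic theory says that energy times area is conserved. A closed cycle of deformations then restores the energy.

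Gelfreich, Rom-Kedar and Turaev [7] asked what replaces this law when a chaotic sea coexists with an island. For Bunimovich's mushroom they predicted:

- a modified energy law in the sea;
- capture into the island at a random time with an explicit distribution;
- a positive mean gain of log-energy per cycle, and hence exponential acceleration.

Their derivation is heuristic and is supported by numerics. It conjectures that a short deformation can be split into two stages. It also assumes that ergodic adiabatic theory applies to the sea and that the particles there stay uniformly distributed. Related physical theories appear in [2, 13].

The best rigorous results I know are the following.

- Anosov [1] and Kasuga [10] proved averaging for smooth systems with ergodic fast motion. Wright [14] extended it to ergodic billiards with a piston. There is no flux between ergodic components in these results.
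- Neishtadt [11] proved capture probabilities at a separatrix for one frequency, and Neishtadt and Okunev [12] for two. The fast motion there is integrable.
- Gelfreich and Turaev [8] constructed exponentially accelerating orbits in chaotic billiards. These orbits form a null set.
- Zhou [15] and Karagulyan and Zhou [9] proved exponential acceleration for large sets of orbits in rectangles with moving slits, with the horizontal velocity fixed at a resonant value. The paper [9] lists the mushroom case as conjectural.

We prove the adiabatic law of [7] for the deterministic billiard (Theorem 1 and Corollary 2). We also extend it to nearby tables, about whose frozen dynamics nothing is assumed. Theorem 3 treats infinitely many cycles.

The key idea comes from [11, §5.2]. Capture is random in forward time, but in backward time the branches merge and the averaged motion is deterministic. Liouville's theorem then gives the forward probabilities. We apply this to a continuum of branches leaving a chaotic component, so no analysis of the boundary of the island is needed.

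**What is not proved.** Exponential acceleration for a strictly periodic mushroom without noise remains open: Theorem 3 uses either increasingly slow cycles or weak noise. We treat cycles with one capture phase, the case for which [7] derives the energy distribution. The initial energy must have a density, which may be arbitrarily concentrated.

## 2. Results

### Tables and dynamics

Fix a finite partition of $[0,1]$. *Piecewise smooth* means continuous, and $C^\infty$ jointly in all variables on each closed interval of the partition. A *moving mushroom* $\mathcal D=(D(t))_{0\le t\le1}$ is the union of two parts.

- The *cap* is $\{\varrho(\cos\psi,\sin\psi):0\le\psi\le\pi,\ 0\le\varrho\le R(t,\psi)\}$. Here $R>0$ is piecewise smooth, and is even and $2\pi$-periodic in $\psi$.
- The *stem* is $\Psi_t([-1,1]\times[-1,0])$, for a piecewise smooth family of embeddings $\Psi_t$. The top side is mapped onto a segment of the base of the cap, called the *hole*. The rest is mapped into $\{q_2<0\}$.

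We write $\mathcal D_k\to\mathcal D$ if $R$ and $\Psi$ converge in $C^\infty$ on each interval of the partition.

The deformation takes real time $1/\varepsilon$. In the slow time $t$, the state $z=(q,v)$ obeys $\dot q=v/\varepsilon$, with reflections
$$v^+=v^--2(v^-\!\cdot n-\varepsilon U)\,n. \tag{1}$$
Here $n$ is the outer normal and $U$ is the normal velocity of the wall in slow time. Put $E=|v|^2/2$, $e=v/|v|$ and $x=(q,e)$. Then $dz=dq\,dv=dx\,dE$.

### The predicted law

Call $\mathcal D$ *circular* if $R=r(t)$ and the hole is $[-w(t),w(t)]$. Fix such a $\mathcal D$ and define
$$\nu(t)=\frac{w(t)}{r(t)}\in(0,1],\qquad a(t,z)=\frac{|q\times v|}{r(t)|v|},\qquad
b(t,z)=\begin{cases}\max(a,\nu(t)),&q_2\ge0,\\ \nu(t),&q_2<0.\end{cases}$$
The *island* is $\{b>\nu(t)\}$ and the *sea* is $\{b=\nu(t)\}$. Both are invariant for the frozen billiard, because $a$ is conserved in the cap and $a\le\nu$ on the hole. We use the same functions and sets in tables close to $\mathcal D$, where they need not be invariant.

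The cap has $dx$-volume $V_{\rm cap}=\pi^2r^2$. An elementary computation [7, §2] gives
$$\operatorname{vol}\{q\in\text{cap},\ a>\beta\}=\delta(\beta)V_{\rm cap},\qquad \delta(\beta)=\frac4\pi\int_\beta^1\sqrt{1-c^2}\,dc. \tag{2}$$
Put $V_{\rm sea}=2\pi\operatorname{area}D(t)-\delta(\nu)V_{\rm cap}$, $\Lambda=V_{\rm sea}/V_{\rm cap}$ and $\dot\delta=\frac d{dt}\delta(\nu(t))$. We assume:

**(H1)** For almost every $t$, the frozen billiard flow is ergodic on the sea.

**(H2)** For some $t_*$, the function $\nu$ is non-increasing on $[0,t_*]$ and non-decreasing on $[t_*,1]$.

For rectangular stems, (H1) is a theorem of Bunimovich ([5]; see [4] for $\nu=1$). Write $\nu_*=\nu(t_*)$ and define
$$\gamma_{\rm sea}=-\frac{\dot V_{\rm sea}}{V_{\rm sea}}-\frac{\dot\delta}{\Lambda},\qquad
\gamma_{\rm isl}=-\frac{\dot V_{\rm cap}}{V_{\rm cap}},\qquad
p(t)=\exp\Big(-\int_0^t\frac{\dot\delta}{\Lambda}\,ds\Big).$$
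Let $\gamma(s,\beta)$ equal $\gamma_{\rm sea}(s)$ if $\beta\le\nu(s)$, and $\gamma_{\rm isl}(s)$ otherwise. Put
$$G(t,\beta)=\int_0^t\gamma(s,\beta)\,ds.$$

**Theorem 1.** *Let $\mathcal D$ be circular and satisfy (H1) and (H2). Let $\mathcal D_k\to\mathcal D$ and $\varepsilon_k\to0$, with no relation between the two rates. Consider the billiard in $\mathcal D_k$ with $\varepsilon=\varepsilon_k$. Let $x(0)$ be uniform in the sea, and let $E(0)$ be independent of it, with any fixed density $\rho$. Put $\beta_k=b(t_*,z(t_*))$. Then:*

1. *In probability,*
$$\sup_t\big|b(t,z(t))-\max(\beta_k,\nu(t))\big|\to0,\qquad \sup_t\Big|\log\frac{E(t)}{E(0)}-G(t,\beta_k)\Big|\to0.$$
2. *The law of $\beta_k$ converges in total variation to the probability measure $\mu$ on $[\nu_*,\nu(0)]$ with $\mu([\nu_*,\nu(t)])=p(t)$ for $0\le t\le t_*$.*
3. *For each $t$, the probability of being in the sea at time $t$ tends to $\mu([\nu_*,\nu(t)])$.*

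The case $\mathcal D_k=\mathcal D$ is the law predicted in [7]. A particle with $\beta=\nu_*$ is not captured. A particle with $\beta>\nu_*$ is captured at time $t_-$ and, if $\nu$ returns to $\beta$, released at time $t_+$, where
$$t_-(\beta)=\max\{t\le t_*:\nu(t)\ge\beta\},\qquad t_+(\beta)=\min\{t\ge t_*:\nu(t)\ge\beta\}.$$

**Corollary 2.** *Suppose also that $D(1)=D(0)$ and that $\rho$ has compact support in $(0,\infty)$. Put $g(\beta)=\Lambda(t_-)/\Lambda(t_+)$. Then*
$$\mathbb E\log\frac{E(1)}{E(0)}\longrightarrow m:=\int_{\beta>\nu_*}(g-1-\log g)\,d\mu\ \ge0.$$
*In particular, if $m>0$, the mean gain exceeds $m/2$ for all tables in a neighbourhood of $\mathcal D$ and all small $\varepsilon$.*

**Example.** Take $r=1$ and the stem $[-w,w]\times[-h,0]$. Move $(w,h)$ along
$$(1,h_0)\to(w_1,h_0)\to(w_1,h_1)\to(1,h_1)\to(1,h_0),$$
with $0<w_1<1$ and $h_0\ne h_1$. Then $\Lambda=1-\delta(w)+4wh/\pi$, so $g\ne1$ and $m>0$.

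### Many cycles

Let $\mathcal D$ be as in Corollary 2, with $m>0$, $\nu(0)=1$, and ergodic billiard flow on $X=D(0)\times S^1$. The example has these properties. Let $\mathcal D'$ be a moving mushroom with $D'(0)=D'(1)=D(0)$.

Fix any $\eta>0$, and let $\sigma_n,\zeta_n$ be independent and uniform on $[0,\eta]$. In round $n$ the table rests for real time $\Theta_n\sigma_n$. It then runs through $\mathcal D'$ in real time $\Theta_ne^{\zeta_n}$. Let $E_n$ be the energy after round $n$. We consider the property
$$\limsup_{n\to\infty}\Big|\frac1n\log E_n-m\Big|\le\kappa. \tag{3}$$

A *kick* keeps $E$ fixed and replaces $x$ by a random point with density $P(x,\cdot)$. We require these densities to form a relatively compact subset of $L^1(X)$. An example is the uniform density on the $\eta$-ball about $x$ in $X$.

**Theorem 3.** *Let either $\mathcal D'=\mathcal D$ and $\kappa=0$, or $0<\kappa<m$ and $\mathcal D'$ be sufficiently close to $\mathcal D$, depending on $\eta$ and $\kappa$.*

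*(a) Suppose there are no kicks and $\Theta_n$ increases fast enough. Then for almost every sequence $(\sigma_n,\zeta_n)$, property (3) holds for Lebesgue-almost every initial state.*

*(b) Suppose $\Theta_n=1$ and each round begins with a kick. Then there are $C,c'>0$ such that, for every initial state, (3) holds with probability at least $1-CE_0^{-c'}$.*

In (a) the billiard is deterministic once the schedule is fixed, and the growth is exponential in the number of cycles. In (b) it is exponential in real time. The kicks do no work, and $m$ does not depend on $\eta$.

## 3. A speed bound and Liouville's theorem

For smooth boundaries, acceleration is at most exponential [6]. We need a version that allows corners and includes $\nu=1$.

**Lemma 4.** *There is a constant $C$, uniform in $\varepsilon>0$ and over a neighbourhood of $\mathcal D$, with the following property. Every trajectory on $[s,t]\subset[0,1]$ with finitely many collisions, none at a corner, satisfies*
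$$\operatorname{osc}_{[s,t]}|v|\le C\varepsilon+C(t-s)\sup_{[s,t]}|v|,\qquad \sup_{[s,t]}|v|\le C\Big(\inf_{[s,t]}|v|+\varepsilon\Big). \tag{4}$$

*Proof.* Let $M=\sup_{[s,t]}|v|$. Define $u=(\partial_tR/R)\,q$ in the cap and $u=\partial_t\Psi_t\circ\Psi_t^{-1}$ in the stem. In each part, $u$ and its first derivatives are bounded. On every wall $u\cdot n=U$.

By (1), the quantity $W=|v-\varepsilon u|$ does not change at collisions. In free flight $|\dot W|\le C(\varepsilon+M)$. At partition times and at crossings of the hole, $W$ jumps by at most $C\varepsilon$. The first inequality therefore follows if there are at most $C(1+M(t-s)/\varepsilon)$ crossings.

Consider an excursion from an upward crossing to the first return to the line $q_2=0$. Let its duration be $\varepsilon\tau$ and its maximal height be $H>0$. It suffices to show that $M\tau\ge c$ for a constant $c>0$.

Suppose that $M\tau<c$ with $c$ small. The excursion has length less than $c$, so all its collisions occur near one end of the arc, say the right end. There $n_1\ge1/2$, and $|n_2|\le Cq_2$ because $R$ is even.

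Each jump of $v$ is a negative multiple of $n$. Hence $v_1$ decreases at every collision, and $|\Delta v_2|\le2CH|\Delta v_1|$. The total variation of $v_2$ is thus at most $4CHM$. Since $v_2$ changes sign, $|v_2|\le4CHM$ throughout. This gives $H\le4CHM\tau$, a contradiction if $c<1/(4C)$.

On time intervals shorter than a fixed constant, the first inequality gives $\sup|v|\le2\inf|v|+C\varepsilon$. Iterating gives the second. ∎

Free flight preserves $dz$, and (1) preserves the flux measure
$$d\mathfrak f=\varepsilon^{-1}|v\cdot n-\varepsilon U|\,dl\,dv\,dt,$$
where $dl$ is arc length. So the evolution preserves $dz$ wherever it is defined. The maps sending a state to its successive collisions carry $dz$ to $\mathfrak f$ and have disjoint images. Hence, for any set $B$ of incoming collision states,
$$\int\#\{\text{collisions of the trajectory of }z\text{ that lie in }B\}\,dz\le\mathfrak f(B). \tag{5}$$

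Flights that end at a corner, tangentially, or at a partition time form three-dimensional families, so they affect only a null set. By (4) the speed stays bounded. By (5) with $B=\{|v|\le K\}$, collisions accumulate only for a null set. Thus almost every trajectory is defined on all of $[0,1]$.

In §§4–6 we label trajectories **by their state at time $t_*$**. Fix $K>1$ and put
$$Z_k=D_k(t_*)\times\{K^{-1}\le|v|\le K\}.$$
By (4) there is $K'$ such that, for large $k$, these trajectories always have speed in $[1/K',K']$. We write $\varepsilon$ for $\varepsilon_k$.

## 4. Averaging the work of the walls

The next proof follows Anosov's method [1, 14].

**Lemma 5.** *Put $\Gamma(s,z)=\gamma(s,b(s,z))$. Then*
$$\int_{Z_k}\sup_t\Big|\log\frac{E(t)}{E(0)}-\int_0^t\Gamma(s,z(s))\,ds\Big|\,dz\to0.$$

*Proof.* Let $\Omega_k=\{(s,z):q\in D_k(s),\ 1/K'\le|v|\le K'\}$, and define $\Omega$ in the same way for $\mathcal D$. The measure of $\Omega_k\triangle\Omega$ tends to zero.

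For $L\ge1$ and the trajectory through $z$ at time $s$, put
$$A_{k,L}(s,z)=\frac1{\varepsilon L}\log\frac{E(s+\varepsilon L)}{E(s)}.$$
Set $A_{k,L}=0$ if $s>1-\varepsilon L$. By (4), for large $k$ these functions are bounded on $\Omega_k$, independently of $k$ and $L$.

*The limit $k\to\infty$.* For almost every $(s,z)\in\Omega$, the frozen trajectory in $D(s)$ has finitely many collisions during real time $L$. All are transversal, and none occurs at a corner or at the final moment. By the implicit function theorem, for large $k$ the true trajectory has the same sequence of collisions, and the collision data converge.

A collision changes $E$ by $-2\varepsilon U\,v^-\!\cdot n+2\varepsilon^2U^2$. Hence, almost everywhere,
$$A_{k,L}(s,z)\to A_L(s,z):=-\frac4{L|v|^2}\sum U\,v^-\!\cdot n,$$
where the sum runs over the frozen collisions.

*The limit $L\to\infty$.* Fix $s$ and the speed. By Birkhoff's theorem, $A_L$ converges almost everywhere to an invariant function $A_\infty$ with the same integral as $A_1$. This integral is
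$$\int A_\infty\,dx=-4\oint U\int_{e\cdot n>0}(e\cdot n)^2\,de\,dl=-2\pi\frac d{ds}\operatorname{area}D(s). \tag{6}$$

In the island, unfold the trajectory across the base of the cap, where $U=0$. Let $\varphi$ be its angle of incidence on the arc. Each chord takes time $2r\cos\varphi/|v|$ and contributes $-4\dot r\cos\varphi/|v|$ to $LA_L$. So $A_\infty=-2\dot r/r=\gamma_{\rm isl}$ in the island.

In the sea $A_\infty$ is constant by (H1). By (6), this constant satisfies
$$V_{\rm sea}A_\infty-\delta(\nu)\dot V_{\rm cap}=-\frac d{ds}\big(V_{\rm sea}+\delta(\nu)V_{\rm cap}\big),$$
so it equals $\gamma_{\rm sea}$. Thus $A_\infty=\Gamma$, and bounded convergence gives
$$\lim_{L\to\infty}\limsup_{k\to\infty}\|A_{k,L}-\Gamma\|_{L^1(\Omega_k)}=0. \tag{7}$$

*Conclusion.* Telescoping and (4) give, uniformly in $t$,
$$\int_0^tA_{k,L}(s,z(s))\,ds=\log\frac{E(t)}{E(0)}+O(\varepsilon L).$$
Since $dz$ is preserved, the integral in the lemma is at most $O(\varepsilon L)+\|A_{k,L}-\Gamma\|_{L^1(\Omega_k)}$. Now apply (7). ∎

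## 5. Motion in the cap

To handle non-circular caps we use Moser's invariant curve theorem with a parameter.

**Invariant curve theorem.** *Let $f(\psi,\alpha)=(\psi+\omega(\alpha),\alpha)$ be a smooth map of a closed annulus around $\{\alpha=c\}$. Assume $\omega'(c)\ne0$ and that $\omega(c)/2\pi$ is Diophantine. Let $f_{k,t}$, with $t$ in a compact interval, be smooth families of embeddings converging to $f$ in $C^\infty$, jointly in $(t,\psi,\alpha)$. Assume that every essential closed curve meets its image under each $f_{k,t}$. Then for large $k$ there are functions $\chi_k(t,\psi)$, converging to $c$ in $C^1$, such that the graph of $\chi_k(t,\cdot)$ is invariant under $f_{k,t}$.*

The dependence on $t$ comes from the Nash–Moser form of Rüssmann's translated curve theorem, in which the curve is a smooth function of the map; see [3]. If the caps are exact half-discs, the theorem is not needed and one takes $\chi_k\equiv c$ below.

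**Lemma 6.** *Fix $\kappa>0$. Consider the $z\in Z_k$ for which $a(t,z(t))$ oscillates by more than $\kappa$ on some time interval spent in the cap. The measure of this set tends to zero.*

*Proof.* After dividing $\kappa$ by the number of partition intervals, we may work within one of them. Extend $R_k$ and $r$ slightly beyond it, preserving smooth convergence. Unfolding across the base turns motion in the cap into motion in the oval $\{\varrho\le R_k(t,\psi)\}$. This oval is strictly convex for large $k$.

Describe a collision by $(t,\mathsf v,\psi,\alpha)$, where $\mathsf v=|v^-|$ and $\alpha=n\times v^-/\mathsf v$. A flight lasts $O(\varepsilon)$ and preserves $q\times v$. At a collision, $q=rn+o(1)$, the quantity $n\times v$ is preserved, and the speed changes by $O(\varepsilon)$. Therefore, uniformly,
$$\frac{q\times v}{r|v|}=\alpha+o(1)\quad\text{on both flights adjacent to the collision.} \tag{8}$$
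In particular, consecutive values of $\alpha$ differ by $o(1)$.

*Barriers.* The billiard map of a disc is $(\psi,\alpha)\mapsto(\psi+2\arccos\alpha,\alpha)$. Choose finitely many $c\in(-1,1)$ with $\arccos(c)/\pi$ Diophantine, so that every subinterval of $[-1,1]$ of length $\kappa/2$ contains one of them in its middle third. The frozen billiard maps of the ovals preserve area and the boundary of the collision annulus, so they have the intersection property. Each $c$ thus gives a family of invariant curves $\chi_k$.

Suppose $a$ oscillates by more than $\kappa$. By (8), $\alpha$ oscillates by more than $\kappa/2$. So for one of the chosen $c$, the quantity $d=\alpha-\chi_k(t,\psi)$ satisfies $dd'\le0$ at two consecutive collisions. Here primes refer to the second collision. Both collisions have $\alpha=c+o(1)$. We show that such collisions have small flux.

*First-order computation.* For $\alpha$ near $c$, the next collision is a smooth function of $(t,\mathsf v,\psi,\alpha,\varepsilon)$, including at $\varepsilon=0$. As $k\to\infty$, this function converges smoothly to the one for the disc of radius $r(t)$.

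For the disc, write $\alpha=\sin\varphi$. As in [7, §3.1],
$$\mathsf v'=\mathsf v-2\varepsilon\dot r\cos\varphi+O(\varepsilon^2),\qquad t'=t+\frac{2\varepsilon r\cos\varphi}{\mathsf v}+O(\varepsilon^2).$$
Thus $r(t')\mathsf v'=r(t)\mathsf v+O(\varepsilon^2)$. The angular momentum $r\mathsf v\alpha$ is exactly conserved, so $\partial_\varepsilon\alpha'=0$ at $\varepsilon=0$.

*Flux through a barrier.* Return to the oval and write $d'=Y_k(d,\varepsilon)$, suppressing $(t,\mathsf v,\psi)$. Invariance of the curve gives $Y_k(0,0)=0$. Since $\chi_k\to c$ in $C^1$, we have $\partial_dY_k(d,0)\ge1/2$ for large $k$. Moreover,
$$\partial_\varepsilon Y_k=\partial_\varepsilon\alpha'-\partial_t\chi_k\,\partial_\varepsilon t'-\partial_\psi\chi_k\,\partial_\varepsilon\psi'.$$
For $0\le\varepsilon\le\varepsilon_k$, this is uniformly bounded in absolute value by some $\theta_k\to0$.

Hence $dd'\le0$ forces $|d|\le2\theta_k\varepsilon_k$. In the original cap, such collisions lie in this strip or in its mirror image. Their flux is $O(\varepsilon_k^{-1}\cdot\theta_k\varepsilon_k)=O(\theta_k)$. Apply (5) and sum over the finitely many $c$. ∎

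## 6. Time reversal and the proof of Theorem 1

Seen from $t_*$, the threshold $\nu$ is non-decreasing in both time directions. In either direction, particles are therefore only released into the sea. This makes the limiting history a function of the state at $t_*$.

**Proposition 7.** *Put $\beta=b(t_*,z(t_*))$. The following quantities tend to zero in measure on $Z_k$:*

1. $\sup_t|b(t,z(t))-\max(\beta,\nu(t))|$;
2. $\mathbf 1\{z(s)\text{ is in the sea}\}-\mathbf 1\{\beta\le\nu(s)\}$, *for each fixed $s$;*
3. $\sup_t|\log(E(t)/E(0))-G(t,\beta)|$.

*Proof.* (1) Fix $\kappa>0$ and discard the exceptional set of Lemma 6. Let $t\in[0,1]$.

Suppose first that the particle stays in the cap between $t$ and $t_*$. The two numbers being compared are then $\max(a(t,z(t)),\nu(t))$ and $\max(a(t_*,z(t_*)),\nu(t))$. They differ by at most $\kappa$.

Otherwise, at each of the times $t$ and $t_*$, the particle is either in the stem or is joined within the cap to a crossing of the hole at an intermediate time $s$. At that crossing, $a\le\nu(s)+o(1)\le\nu(t)+o(1)$ by (H2). So both numbers lie in $[\nu(t),\nu(t)+\kappa+o(1)]$.

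(2) Suppose the supremum in (1) is at most $\kappa$ and the indicators differ. Then either $b(s,z(s))$ or $\beta$ lies in $(\nu(s),\nu(s)+\kappa]$. By the volume formula (2) and preservation of $dz$, each event has measure $O(\kappa)+o(1)$. Let $k\to\infty$ and then $\kappa\to0$.

(3) By the previous item and bounded convergence in $s$,
$$\int_{Z_k}\int_0^1|\Gamma(s,z(s))-\gamma(s,\beta)|\,ds\,dz\to0.$$
Combine this with Lemma 5. ∎

*Proof of Theorem 1.* By $L^1$ approximation, we may assume that $\rho$ is continuous with compact support in $(0,\infty)$. Let $V_k$ be the volume of the sea in $D_k(0)$, so that $V_k\to V_{\rm sea}(0)$.

By Liouville's theorem, the density of $z(t_*)$ is
$$f_k(z)=V_k^{-1}\,\rho(E(0))\,\mathbf 1\{z(0)\text{ is in the sea}\},$$
where $z(0)$ is obtained by running $z$ backward from $t_*$. These densities are uniformly bounded. By (4), they are supported in $Z_k$ if $K$ is large. Proposition 7 therefore gives assertion 1.

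It also shows that $f_k$ converges in $L^1$ to the following function on $D(t_*)\times\mathbb R^2$:
$$f(z)=V_{\rm sea}(0)^{-1}\,\rho\big(Ee^{-G(t_*,\beta)}\big)\,\mathbf 1\{\beta\le\nu(0)\}.$$
Since $\beta$ depends only on $x$, we can integrate out $E$. The law of $\beta_k$ thus converges in total variation to
$$\mu(d\beta)=V_{\rm sea}(0)^{-1}e^{G(t_*,\beta)}\,\mathbf 1\{\beta\le\nu(0)\}\,\lambda(d\beta),$$
where $\lambda$ is the image of $dx$ under $b(t_*,\cdot)$. By (2), $\lambda$ has an atom of mass $V_{\rm sea}(t_*)$ at $\nu_*$, and density $V_{\rm cap}(t_*)|\delta'(\beta)|$ on $(\nu_*,1)$.

From the definitions,
$$\exp\int_0^t\gamma_{\rm sea}=p(t)\frac{V_{\rm sea}(0)}{V_{\rm sea}(t)},\qquad \exp\int_t^{t_*}\gamma_{\rm isl}=\frac{V_{\rm cap}(t)}{V_{\rm cap}(t_*)}.$$
Consequently
$$\mu(\{\nu_*\})=p(t_*),\qquad \mu(d\beta)=\frac{p(t_-)}{\Lambda(t_-)}|\delta'(\beta)|\,d\beta\quad\text{on }(\nu_*,\nu(0)). \tag{9}$$
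For $t\le t_*$, the substitution $\beta=\nu(s)$ gives
$$\mu\big((\nu(t),\nu(0)]\big)=\int_0^t\frac{p\,\dot\delta}{\Lambda}\,ds=1-p(t).$$
This proves assertion 2. Assertion 3 follows from it and item 2 of Proposition 7. ∎

*Proof of Corollary 2.* By (4), the gain is uniformly bounded for large $k$. By Theorem 1, its mean tends to $\int G(1,\beta)\,d\mu$.

Put $F(\beta)=\mu([\nu_*,\beta])$, which is Lipschitz on $[\nu_*,\nu(0)]$. We have $\int_0^1\gamma_{\rm isl}\,dt=0$ and $\gamma_{\rm sea}-\gamma_{\rm isl}=-(\dot\Lambda+\dot\delta)/\Lambda$. Hence
$$\int G(1,\beta)\,d\mu=-\int_0^1F(\nu)\frac{\dot\Lambda}{\Lambda}\,dt-\int_0^1F(\nu)\frac{\dot\delta}{\Lambda}\,dt.$$

Integrate the first term by parts. The boundary terms cancel. Substituting $\beta=\nu(t)$ on each side of $t_*$ then gives $-\int_{\beta>\nu_*}\log g\,d\mu$.

The same substitution turns the second term into
$$\int_{\nu_*}^{\nu(0)}F\,|\delta'|\Big(\frac1{\Lambda(t_+)}-\frac1{\Lambda(t_-)}\Big)d\beta.$$
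Since $F(\beta)=p(t_-)$, formula (9) shows that this equals $\int_{\beta>\nu_*}(g-1)\,d\mu$.

The last assertion holds because the sequences $\mathcal D_k$ and $\varepsilon_k$ were arbitrary. ∎

## 7. Proof of Theorem 3

Multiplying $v$ and $\varepsilon$ by the same constant does not change the path $q(t)$. So the gain of log-energy over a cycle of duration $T$ is a function $\xi(x,ET^2)$ of the initial state. By (4), there are $\ell_0$ and $B$ such that $|\xi(x,\ell)|\le B$ for $\ell\ge\ell_0$.

Let
$$h(\ell)=\mathbb E\,\xi(x,\ell e^{2\zeta}),$$
with $x$ uniform on $X$ and $\zeta$ uniform on $[0,\eta]$. Since $\nu(0)=1$, the initial sea is all of $X$. Apply Corollary 2 with $\varepsilon=\ell^{-1/2}$ and with $\rho$ the density of $e^{2\zeta}$. For $\mathcal D'$ as in the theorem, it gives
$$\limsup_{\ell\to\infty}|h(\ell)-m|\le\kappa.$$

Let $\phi^s$ be the unit-speed billiard flow on $X$, and let $\mathcal K$ be a relatively compact set of probability densities in $L^1(X)$. By the mean ergodic theorem, $S^{-1}\int_0^Sf\circ\phi^{-s}\,ds$ tends in $L^1$ to the uniform density as $S\to\infty$. The convergence is uniform over $f\in\mathcal K$, because the averaging operators are contractions.

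During the rest period, a particle of energy $E$ travels a distance uniformly distributed on $[0,\eta\Theta\sqrt{2E}]$. Suppose that before the rest its coordinate $x$ has a density in $\mathcal K$. Then, uniformly over $\mathcal K$,
$$|\text{mean gain in the round}-m|\le\kappa+o(1)\qquad\text{as }E\Theta^2\to\infty. \tag{10}$$
Write $\xi_n=\log(E_n/E_{n-1})$.

**(a)** Give the initial state an everywhere positive probability density. Let $\hat\xi_n$ be $\xi_n\mathbf 1\{E_{n-1}\Theta_n^2\ge\ell_0\}$, rounded down to a multiple of $2^{-n}$. Let $\mathcal G_n$ be the finite $\sigma$-algebra generated by $\hat\xi_1,\dots,\hat\xi_n$.

Suppose $\Theta_1,\dots,\Theta_{n-1}$ have been chosen. Conditionally on any atom of $\mathcal G_{n-1}$ of positive probability, the state after round $n-1$ has a density, by Liouville's theorem. Condition further on its energy and apply (10) with a one-element set $\mathcal K$. Bounded convergence shows that, for all sufficiently large $\Theta_n$,
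$$\big|\mathbb E[\hat\xi_n\mid\mathcal G_{n-1}]-m\big|\le\kappa+2^{1-n},\qquad \mathbb P(E_{n-1}\Theta_n^2<\ell_0)\le2^{-n}.$$
This defines "fast enough".

By the Borel–Cantelli lemma, $\sum|\xi_n-\hat\xi_n|<\infty$ almost surely. The strong law for bounded martingale differences then gives (3) almost surely. Fubini's theorem gives (a).

**(b)** Let $\mathcal F_n$ be the history through round $n$. Apply (10) with $\mathcal K=\{P(x,\cdot)\}$. It gives
$$\big|\mathbb E[\xi_n\mid\mathcal F_{n-1}]-m\big|\le\kappa+o(1)\qquad\text{as }E_{n-1}\to\infty. \tag{11}$$
Put $c=(m-\kappa)/4$. Choose $E^*\ge\ell_0$ so that the conditional mean is at least $2c$ whenever $E_{n-1}\ge E^*$. By enlarging $C$, we may assume $E_0\ge E^*$. The martingale
$$M_n=\sum_{j\le n}\mathbf 1\{E_{j-1}\ge E^*\}\big(\xi_j-\mathbb E[\xi_j\mid\mathcal F_{j-1}]\big)$$
has increments bounded by $2B$. With $A=\log(E_0/E^*)$, Azuma's inequality gives
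$$\mathbb P(M_n\le-cn-A\text{ for some }n\ge1)\le\sum_{n\ge1}\exp\Big(-\frac{(cn+A)^2}{8B^2n}\Big)\le CE_0^{-c/(4B^2)}.$$

Outside this event, induction gives
$$\log E_n\ge\log E_0+2cn+M_n\ge\log E^*+cn\qquad\text{for all }n.$$
In particular $E_n\to\infty$. Since $M_n/n\to0$ almost surely, (11) implies (3). ∎

## References

1. D. V. Anosov, *Averaging in systems of ordinary differential equations with rapidly oscillating solutions*, Izv. Akad. Nauk SSSR Ser. Mat. 24 (1960).
2. B. Batistić, *Exponential Fermi acceleration in general time-dependent billiards*, Phys. Rev. E 90 (2014), 032909.
3. J.-B. Bost, *Tores invariants des systèmes dynamiques hamiltoniens*, Séminaire Bourbaki, Astérisque 133–134 (1986).
4. L. A. Bunimovich, *On the ergodic properties of nowhere dispersing billiards*, Comm. Math. Phys. 65 (1979), 295–312.
5. L. A. Bunimovich, *Mushrooms and other billiards with divided phase space*, Chaos 11 (2001), 802–808.
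6. V. Gelfreich, V. Rom-Kedar, D. Turaev, *Fermi acceleration and adiabatic invariants for non-autonomous billiards*, Chaos 22 (2012), 033116.
7. V. Gelfreich, V. Rom-Kedar, D. Turaev, *Oscillating mushrooms: adiabatic theory for a non-ergodic system*, J. Phys. A 47 (2014); arXiv:1305.2624.
8. V. Gelfreich, D. Turaev, *Fermi acceleration in non-autonomous billiards*, J. Phys. A 41 (2008).
9. D. Karagulyan, J. Zhou, *Exponential Fermi acceleration in a switching billiard*, arXiv:2110.11530.
10. T. Kasuga, *On the adiabatic theorem for the Hamiltonian system of differential equations in the classical mechanics*, Proc. Japan Acad. 37 (1961).
11. A. Neishtadt, *Averaging method for systems with separatrix crossing*, arXiv:1705.04347.
12. A. Neishtadt, A. Okunev, *Averaging and passage through resonances in two-frequency systems near separatrices*, arXiv:2108.08540.
13. K. Shah, D. Turaev, V. Gelfreich, V. Rom-Kedar, *Equilibration of energy in slow-fast systems*, arXiv:1704.04954.
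14. P. Wright, *The periodic oscillation of an adiabatic piston in two or three dimensions*, arXiv:math/0612401.
15. J. Zhou, *A rectangular billiard with moving slits*, Nonlinearity 33 (2020).
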